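\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tP}{\tilde{\mathcal{P}}}
\newcommand{\tQ}{\tilde{\mathcal{Q}}}
\newcommand{\tK}{\tilde{K}}
\newcommand{\tZ}{\tilde{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\title[Pants decompositions that split the skein algebra]{The Pairs of Pants Decompositions that Split the Kauffman Bracket Skein Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
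At a root of unity, the localized Kauffman bracket skein algebra of a surface of negative Euler characteristic is known to split over its center as a tensor product of two commutative subalgebras, coming from two specially chosen pants decompositions. We determine all pairs of pants decompositions that give a splitting, for every such surface and every root of unity. The only obstructions are a common curve and, when four divides the order of the root, a failure to span the mod $2$ homology. When eight does not divide the order, the same classification holds after the peripheral skeins are given arbitrary values, apart from finitely many explicit values on two small surfaces.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be an oriented surface of genus $g$ with $p\geq 0$ punctures and negative Euler characteristic, and let $\zeta$ be a root of unity. The Kauffman bracket skein algebra $K=K_\zeta(F)$ has no zero divisors and is a finitely generated module over its center $Z$. The curves of a pants decomposition $P$ generate a commutative $Z$-subalgebra $\cP$, whose rank is the square root of the rank of $K$. We say that two pants decompositions $P$ and $Q$ {\bf split} $K$ if there is a nonzero $c\in Z$ such that, after $c$ is inverted, the product map
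\begin{equation}\label{split}
\cP_c\otimes_{Z_c}\cQ_c\rightarrow K_c,\qquad x\otimes y\mapsto x*y,
\end{equation}
is an isomorphism of $Z_c$-modules.

Frohman and Kania-Bartoszynska \cite{FK} proved that a splitting pair exists when $p\geq 1$ and $\zeta=e^{\pi{\bf i}/N}$ with $N$ odd. Together with L\^e, they extended this to closed surfaces and all roots of unity \cite[Theorem 3]{FKL2}, which is the strongest earlier result known to us. Both papers construct a particular pair and verify the splitting by computing with lead terms. In this paper we decide the question for every pair.

Our method is Galois theory. The kernel of the product map is an ideal in a commutative algebra, so the image is large as soon as the fields generated by different curves are independent. A curve $\gamma$ satisfies a Chebyshev equation that ramifies where the trace of $\gamma$ is $\pm2$. We prove independence by showing that these loci are distinct prime divisors of the character variety. There is one exception, in genus two, which is settled by a skein computation.

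Section \ref{review} collects the results that we quote. Section \ref{traces} studies trace functions, and Section \ref{degrees} computes the degrees of the field extensions that they define. The classification is proved in Section \ref{pants}. In Section \ref{slices} we fix the values of the peripheral skeins.

The statements use the following notation. Let $m$ be the order of $\zeta^4$, and let $\bar F$ be $F$ with its punctures filled in. Put
\begin{equation}
H=\begin{cases}H_1(\bar F;\Z_2)&\text{if $4$ divides the order of $\zeta$},\\ 0&\text{otherwise.}\end{cases}
\end{equation}
For a set $S$ of curves, $\Lambda_S\leq H$ is the subgroup generated by their classes. A {\bf curve system} is a set of disjoint, pairwise nonisotopic, nontrivial and nonperipheral simple closed curves. A tilde denotes extension of scalars to the field of fractions $\tZ$ of $Z$.

\vspace{.1in}
{\bf Theorem \ref{rank}:} {\it Let $P$ and $Q$ be any curve systems on $F$, generating the $Z$-subalgebras $\cP$ and $\cQ$. The span of the products $x*y$, with $x\in\tP$ and $y\in\tQ$, has dimension $|\Lambda_{P\cup Q}|\,m^{|P\cup Q|}$ over $\tZ$.}

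\vspace{.1in}
{\bf Theorem \ref{main}:} {\it Two pants decompositions $P$ and $Q$ split $K_\zeta(F)$ if and only if both of the following hold:
\begin{enumerate}
\item either $m=1$, or $P$ and $Q$ have no curve in common;
\item the curves of $P\cup Q$ span $H$.
\end{enumerate}}
\vspace{.1in}

At the roots of unity of \cite{FK} the second condition is empty, so {\em any} two pants decompositions without a common curve split the algebra. For a splitting pair, the matrix relating the two eigenbases in a generic irreducible representation has no zero entry (Corollary \ref{entries}).

A splitting gives no information where $c$ vanishes. In principle this could exclude all representations with prescribed values at the punctures, for instance those lying over cusped hyperbolic structures. The next theorem addresses this. It concerns the {\bf sliced skein algebra} $K^w$ of \cite{FKL3}, in which the peripheral skeins are set equal to the entries of $w\in\C^p$.

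\vspace{.1in}
{\bf Theorem \ref{sliced}:} {\it If $m$ is odd, then Theorems \ref{rank} and \ref{main} hold for $K^w$ over its center, for every $w$ that is not a Cayley value.}
\vspace{.1in}

Cayley values (Definition \ref{cayley}) occur only on the once-punctured torus and the four-punctured sphere, and they are finite in number. We show by example that some exception is necessary. We do not classify the splittings of $K^w$ at Cayley values, or when $m$ is even.

Several ideas are borrowed. Viewing a division algebra as a bimodule over maximal subfields is classical \cite{J}. The twist deformations of Section \ref{traces} are Goldman's \cite{G2}, and the fibers of the trace map of a pants decomposition were studied by Whang \cite{W}. Cooper and Manning \cite[Theorem 6.1]{CM} proved the irreducibility of one of the divisors in Theorem \ref{prime}: the locus of trace $2$ for a curve that cuts off a torus from a closed surface of genus at least $4$. A classical counterpart of the splitting is the use of two pants decompositions as local coordinates on Teichm\"uller space, due to Felikson and Natanzon \cite{FN}.

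\section{Background on skein algebras at roots of unity}\label{review}

This section fixes notation and states the known theorems on which the proofs depend.

The algebra $K_\zeta(F)$ is spanned over $\C$ by framed links in $F\times[0,1]$, modulo isotopy and the Kauffman bracket relations. These replace a crossing by $\zeta$ times its positive smoothing plus $\zeta^{-1}$ times its negative smoothing, and a trivial loop by $-\zeta^2-\zeta^{-2}$. The product $*$ is stacking, and we often omit the star.

A {\bf curve} is an isotopy class of simple closed curves that do not bound disks. The {\bf peripheral} curves $\partial_1,\dots,\partial_p$ surround the punctures. Geometric intersection number is denoted $i(\gamma,\delta)$. A {\bf simple diagram} is a disjoint union of curves, and the simple diagrams form a basis of $K_\zeta(F)$. A {\bf pants decomposition} is a maximal curve system. It has $r=3g-3+p$ curves, and they span a $g$-dimensional subspace of $H_1(\bar F;\Z_2)$.

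The {\bf Chebyshev polynomials} are defined by $T_j(z+z^{-1})=z^j+z^{-j}$. Let $\epsilon=\zeta^{m^2}$, a fourth root of unity. The skein relations preserve mod $2$ homology, so $K_\epsilon(F)$ is graded by $H$. Let $K_\epsilon^0$ be its part of degree zero.

\begin{theorem}[\cite{BW,Le,PS2,FKL1}]\label{center}
The algebra $K$ has no zero divisors and is a finitely generated module over the Noetherian ring $Z$. There is an injective algebra map $\tau:K_\epsilon(F)\to K$, called threading, with $\tau(\gamma)=T_m(\gamma)$ for each curve $\gamma$. One has $Z=\tau(K^0_\epsilon)[\partial_1,\dots,\partial_p]$. For all curves $\gamma$ and $\delta$,
\begin{equation}\label{sign}
T_m(\gamma)*\delta=(\zeta^{2m})^{i(\gamma,\delta)}\,\delta*T_m(\gamma),\qquad\text{where }\zeta^{2m}=\pm1.
\end{equation}
\end{theorem}

It follows that $\tK$ is a division algebra, and that $\tP$ is a field for every curve system $P$.

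The skeins $\prod_jT_{l_j}(\gamma_j)$, where the $\gamma_j$ are distinct disjoint curves and $l_j\geq1$, form the {\bf threaded basis} of $K$ over $\C$. The empty product $1$ is included.

\begin{theorem}[\cite{FKL1,FKL2}]\label{dimtrace}
The dimension of $\tK$ over $\tZ$ is $|H|\,m^{2r}$. There is a $\tZ$-linear map $\Tr:\tK\to\tZ$ that fixes the central elements of the threaded basis and annihilates the others. In particular $\Tr(K)\subset Z$. If $F$ is closed, then $\prod_jT_{l_j}(\gamma_j)$ is central if and only if $m$ divides every $l_j$ and $\sum_j(l_j/m)[\gamma_j]=0$ in $H$.
\end{theorem}

Let $G=SL_2\C$ and let $X$ be the $G$-character variety of $\pi_1(F)$, which is irreducible. Write $t_\gamma\in\C[X]$ for the trace function of $\gamma$. For a simple diagram $\alpha$, let $t_\alpha$ be the product of the trace functions of its components. The group $H^*=\Hom(H,\{\pm1\})$ acts on $X$ by multiplying representations by signs, and $\sigma\in H^*$ multiplies $t_\alpha$ by $\sigma([\alpha])$.

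\begin{theorem}[\cite{B,PS1,ChM,Ba,M,FKL1}]\label{classical}
The functions $t_\alpha$ form a basis of $\C[X]$. There is an algebra isomorphism $\theta:K_\epsilon^0\to\C[X]^{H^*}$ such that $\theta(\alpha)=\pm t_\alpha$ for each simple diagram $\alpha\in K^0_\epsilon$, and $\theta(\gamma^2)=t_\gamma^2$ for each curve $\gamma$.
\end{theorem}

For $\epsilon=-1$ the map is given by $\gamma\mapsto-t_\gamma$. The case $\epsilon=1$ reduces to this one by a choice of spin structure, and the case $\epsilon=\pm{\bf i}$ by multiplying each diagram by $-1$ for each of its components.

Finally, put
\begin{equation}
\Delta(x,y,z)=x^2+y^2+z^2-xyz-4,
\end{equation}
and note that
\begin{equation}\label{factor}
\Delta(x,x,z)=(2-z)(x^2-z-2).
\end{equation}
We use the following classical facts \cite{G3}. Every triple of complex numbers has the form $(\tr A,\tr B,\tr AB)$ with $A,B\in G$. The value of $\Delta$ on this triple is $\tr(ABA^{-1}B^{-1})-2$. It is nonzero exactly when the pair $(A,B)$ is irreducible, and then the triple determines the pair up to conjugacy.

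\section{Trace Functions}\label{traces}

The aim of this section is to show that the functions $t_\gamma\pm2$ are distinct primes of $\C[X]$, with one exception. We begin with a standard gluing argument.

For $u\in\C^p$, let $X_u\subset X$ be given by the equations $t_{\partial_i}=u_i$. These equations generate a prime ideal \cite[Theorem 1]{FKL3}.

\begin{lemma}\label{glue}
Let $P$ be a pants decomposition.
\begin{enumerate}
\item The traces of the curves in $P\cup\{\partial_1,\dots,\partial_p\}$ define a surjection $X\to\C^{r+p}$.
\item The field that they generate is algebraically closed in $\C(X)$.
\item The field $\C(t_\gamma:\gamma\in P)$ is algebraically closed in $\C(X_u)$, unless $F$ is the once-punctured torus and $u=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any triple of traces is realized with $A$, $B$ and $AB$ all noncentral. This is automatic if $\Delta\neq0$. If $\Delta=0$, take upper triangular matrices with suitable diagonals and generic upper right entries. Noncentral elements of $G$ with equal traces are conjugate, so such representations of the pairs of pants can be glued. This proves (1).

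For the rest we may assume $r>0$. Take a point of $\C^{r+p}$ at which $\Delta\neq0$ on each pair of pants and $t_\gamma\neq\pm2$ for $\gamma\in P$. The representation of each pair of pants is then determined up to conjugacy, and the gluings along a curve form a coset of a centralizer isomorphic to $\C^*$. So the fiber is an image of $(\C^*)^r$ and is irreducible.

These conditions hold at a general point of $\C^{r+p}$. They also hold at a general point of $\C^r\times\{u\}$, outside the excluded case. Indeed, $\Delta$ is monic in the trace of any curve of $P$ that appears just once in the boundary of the given pair of pants. If there is no such curve, then $F$ is the once-punctured torus and (\ref{factor}) applies. For a dominant morphism of irreducible complex varieties with irreducible general fiber, the function field of the target is algebraically closed in that of the source. This gives (2) and (3).
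\end{proof}

In particular $\C(t_\gamma)$ is algebraically closed in $\C(X)$ for every curve $\gamma$.

Suppose that $n=i(\gamma,\delta)>0$, and put the two curves in minimal position. Then $\gamma$ cuts $\delta$ into arcs $\delta_1,\dots,\delta_n$. We attach a function $\Delta_j\in\C[X]$ to each arc.
\begin{itemize}
\item If $\delta_j$ joins the two sides of $\gamma$, a neighborhood of $\gamma\cup\delta_j$ is a torus with one boundary component $\eta$. Put $\Delta_j=t_\gamma^2-t_\eta-2$.
\item If $\delta_j$ returns to the side from which it left, the neighborhood is a pair of pants with boundary components $\gamma,\alpha,\beta$. Put $\Delta_j=\Delta(t_\alpha,t_\beta,t_\gamma)$.
\end{itemize}
None of $\eta,\alpha,\beta$ bounds a disk, because there are no bigons and $F$ is not the closed torus. Each $\Delta_j$ is a polynomial with nonzero constant term in the traces of disjoint curves, so $\Delta_j\neq0$ by Lemma \ref{glue}(1).

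\begin{lemma}[Twisting]\label{twist}
Let $\rho\in X$ satisfy $t_\gamma(\rho)\neq\pm2$. There is a morphism $\C^*\to X$, $z\mapsto\rho_z$, with $\rho_1=\rho$, along which $t_\gamma$ and the $t_{\partial_i}$ are constant, and such that
\begin{equation}\label{extreme}
t_\delta(\rho_z)=\sum_{l=-n}^na_lz^l,\qquad a_na_{-n}=\frac{\prod_j\Delta_j(\rho)}{(t_\gamma(\rho)^2-4)^n}.
\end{equation}
\end{lemma}

\begin{proof}
Represent $\rho$ by a local system. Along $\gamma$ it is a sum of two eigenlines. Cut along $\gamma$ and reglue by $D_z=\mathrm{diag}(z,z^{-1})$ to obtain $\rho_z$.

Orient $\delta$ and number its arcs cyclically. Let $\gamma_j$ be the loop $\gamma$, based at the initial point of $\delta_j$ and oriented toward the left of $\delta$. At that point choose a unimodular eigenbasis in which the regluing, in the direction of $\delta$, is $D_z$. Reversing the direction of a crossing inverts both the regluing and the loop $\gamma_j$. Hence all the $\gamma_j$ have the same monodromy $D_\lambda$ in these bases, where $\lambda+\lambda^{-1}=t_\gamma(\rho)$.

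Let $M_j\in G$ be the transport along $\delta_j$. Then $t_\delta(\rho_z)=\tr(M_nD_z\cdots M_1D_z)$, so $a_n=\prod_j(M_j)_{11}$ and $a_{-n}=\prod_j(M_j)_{22}$. Multiplying matrices gives
\begin{equation}\label{entry}
\tr(D_\lambda M_j^{-1}D_\lambda M_j)-2=(M_j)_{11}(M_j)_{22}\,(t_\gamma(\rho)^2-4).
\end{equation}
The trace on the left is that of the loop $\gamma_j\delta_j\gamma_{j+1}\delta_j^{-1}$.

If $\delta_j$ joins the two sides of $\gamma$, this loop is $xyxy^{-1}$ for standard generators $x=\gamma_j$ and $y$ of the one-holed torus. Its trace is $t_\gamma^2-t_\eta$, by the identity $\tr AB+\tr AB^{-1}=\tr A\tr B$. Otherwise write $\gamma_j=c_1c_2$, where the arc $c_1$ ends at the endpoint of $\delta_j$. Then $\alpha=c_1\delta_j^{-1}$, $\beta=\delta_jc_2$ and $\gamma_{j+1}=(c_2c_1)^{-1}$, so the loop is $\alpha\beta\alpha^{-1}\beta^{-1}$. In both cases the left side of (\ref{entry}) is $\Delta_j(\rho)$.
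\end{proof}

\begin{cor}\label{separate}
If $\gamma\neq\delta$ are curves and $s,s'\in\C$, then $t_\delta-s'$ does not divide $t_\gamma-s$ in $\C[X]$.
\end{cor}

\begin{proof}
We find a point where $t_\delta=s'$ and $t_\gamma\neq s$. For disjoint curves use Lemma \ref{glue}(1). Otherwise choose $\rho$ with $t_\gamma(\rho)\notin\{s,2,-2\}$ and all $\Delta_j(\rho)\neq0$. Then $a_na_{-n}\neq0$ in (\ref{extreme}), so $t_\delta(\rho_z)$ takes every complex value.
\end{proof}

\begin{theorem}\label{prime}
For a curve $\gamma$ and $s\in\C$, the function $t_\gamma-s$ is a prime element of $\C[X]$, except possibly when $F$ is closed of genus two, $\gamma$ separates, and $s=2$.
\end{theorem}

\begin{proof}
Let $R=\Hom(\pi_1(F),G)$. Since $\C[X]=\C[R]^G$ and $G$ is reductive, it suffices to show that $t_\gamma-s$ generates a prime ideal of $\C[R]$.

Suppose first that $p\geq1$. Then $R$ is a product of copies of $G$, so $\C[R]$ is a unique factorization domain whose units are constants. Let $f$ be an irreducible factor of $t_\gamma-s$. The group $G$ is connected and has no nontrivial characters, so it fixes $f$. Thus $f$ is a linear combination of the basis elements $t_\alpha$.

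Let $\eta$ be a curve with $i(\eta,\gamma)=0$. The Dehn twist along $\eta$ fixes $t_\gamma$, so a power of it preserves the line $\C f$ and permutes the finitely many diagrams that occur in $f$. A diagram that meets $\eta$ essentially has an infinite orbit. Hence the diagrams in $f$ miss every such $\eta$, and so they consist of copies of $\gamma$ and of peripheral curves. All irreducible factors of $t_\gamma-s$ therefore lie in the polynomial ring generated by $t_\gamma$ and the $t_{\partial_i}$. There $t_\gamma-s$ has degree one. So it is irreducible, and hence prime, in $\C[R]$.

For closed surfaces we need some facts about the map $\mu_h:G^{2h}\to G$ given by the product of $h$ commutators. It is a submersion at each tuple with finite centralizer \cite{G1}, hence at each tuple whose entries do not all commute. The commuting tuples form a set of dimension $2h+2$. Therefore $\mu_h$ is smooth over $G-\{1\}$, and
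\begin{equation}\label{dims}
\dim\mu_h^{-1}(\pm1)\leq 6h-3\ \text{ for }h\geq2,\qquad \dim\mu_1^{-1}(\pm1)\leq4.
\end{equation}
Moreover, the fiber over a noncentral $A$ is nonempty and irreducible. To see this, note that the hypersurface $\tr\mu_h=\tr A$ is irreducible by the punctured case. By (\ref{dims}), the preimage of the conjugacy class of $A$ is a nonempty open subset of it, and so is connected. This preimage is a homogeneous bundle over the class, and the stabilizer of $A$ in $PGL_2\C$ is connected. So the smooth fiber $\mu_h^{-1}(A)$ is connected.

Now let $F$ be closed. Cut it along a separating curve into pieces of genera $h'$ and $h$, with $1\leq h'\leq h$, so that $\gamma$ lies in the first piece or is its boundary. Let $Y'\subset G^{2h'}$ be the hypersurface $t_\gamma=s$, which is reduced and irreducible by the punctured case. We must prove the same for the scheme
\begin{equation}
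Y=\{(x,y)\in Y'\times G^{2h}\mid \mu_{h'}(x)\mu_h(y)=1\}.
\end{equation}
Let $Y^\circ$ be the open subset where $\mu_{h'}(x)\neq\pm1$. It is smooth, with irreducible fibers, over a nonempty open subset of $Y'$. So $Y^\circ$ is reduced and irreducible of dimension $6g-4$.

The complement $Y-Y^\circ$ has dimension at most $6g-5$. For $h\geq2$ this follows from (\ref{dims}). If $h=h'=1$, the part with $\mu_1(x)=-1$ has dimension at most $6$. The part with $\mu_1(x)=1$ is empty if $\gamma$ separates, because then $s\neq2$. If $\gamma$ does not separate, that part has dimension at most $3+4$, because the commuting pairs $(A,B)$ with $\tr A=s$ form a set of dimension $3$.

The scheme $Y$ is locally defined by four equations in $G^{2g}$, so all its components have dimension at least $6g-4$. Hence $Y^\circ$ is dense. Thus $Y$ is an irreducible, generically reduced local complete intersection, and so it is reduced.
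\end{proof}

\section{Degrees}\label{degrees}

In this section we prove that the Chebyshev equations of different curves are independent.

Let $S$ be a finite set of curves, possibly including peripheral ones. Let $E$ be any field with $\C(t_\gamma:\gamma\in S)\subset E\subset\C(X)$, and let $\Omega$ be an algebraic closure of $\C(X)$. A {\bf root for $\gamma$} is an element $x_\gamma\in\Omega$ with $T_m(x_\gamma)=\pm t_\gamma$. Fix a root for each $\gamma\in S$. Let $N^0_\gamma$ be the splitting field of $T_m(x)-T_m(x_\gamma)$ over $\C(t_\gamma)$, and put $N_\gamma=EN_\gamma^0$.

Since $\C(t_\gamma)$ is algebraically closed in $E$, the extensions $N_\gamma/E$ and $N^0_\gamma/\C(t_\gamma)$ have the same Galois group. So $M\mapsto EM$ is a degree preserving bijection between their intermediate fields. In particular $[E(x_\gamma):E]=m$.

When Theorem \ref{prime} asserts that $t_\gamma-s$ is prime, let $v_{\gamma,s}$ be the corresponding discrete valuation, restricted to $E$. Thus $v_{\gamma,-2}$ is always defined, and $v_{\gamma,2}$ is defined unless $\gamma$ separates a closed surface of genus two.

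The critical points of $T_m$ are simple, and its critical values lie in $\{2,-2\}$. So the discriminant of $T_m(x)\mp t_\delta$ divides a power of $t_\delta^2-4$. Corollary \ref{separate} then shows that
\begin{equation}\label{unram}
N_\delta/E\ \text{ is unramified at }v_{\gamma,\pm2}\text{ whenever }\delta\neq\gamma.
\end{equation}

\begin{lemma}\label{ramify}
Let $\C(t_\gamma)\subset M\subset N_\gamma^0$ be a field. If $EM/E$ is unramified at $v_{\gamma,-2}$, then $M\subset\C(\sqrt{t_\gamma-2})$. If in addition $v_{\gamma,2}$ is defined and $EM/E$ is unramified there, then $EM=E$.
\end{lemma}

\begin{proof}
We may replace $M$ by its Galois closure. Since $v_{\gamma,-2}(t_\gamma+2)=1$, the cover of the $t_\gamma$-line defined by $M$ is unramified over $-2$. So it is branched at most over $2$ and $\infty$, and $M=\C((t_\gamma-2)^{1/e})$ for some $e$. The ramification indices of $N_\gamma^0$ over $2$ are at most $2$, so $e\leq2$. Under the additional hypothesis $e=1$, because $v_{\gamma,2}(t_\gamma-2)=1$.
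\end{proof}

\begin{prop}\label{degree}
If $F$ is closed of genus two, assume that $S$ contains at most two separating curves. Then
\begin{equation}
[E(x_\gamma:\gamma\in S):E]=m^{|S|},
\end{equation}
except possibly in the following situation: $F$ is closed of genus two, $m$ is even, and $S$ contains distinct separating curves $\gamma,\delta$ with
\begin{equation}\label{exception}
T_{m/2}(x_\gamma)/T_{m/2}(x_\delta)\in E.
\end{equation}
In that situation the degree is at least $m^{|S|}/2$.
\end{prop}

\begin{proof}
Suppose that $v_{\gamma,2}$ is defined, and let $N'$ be the compositum of the $N_\delta$ with $\delta\neq\gamma$. By (\ref{unram}) and Lemma \ref{ramify}, $E(x_\gamma)\cap N'=E$. As $N'/E$ is Galois, $x_\gamma$ has degree $m$ over $N'$. So deleting $\gamma$ from $S$ divides the degree by exactly $m$. The proposition is clear for $|S|\leq1$. This leaves the case where $S=\{\gamma,\delta\}$ consists of two separating curves on a closed surface of genus two.

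Assume that the degree is less than $m^2$. Then $L=E(x_\gamma)\cap N_\delta$ is larger than $E$. By Lemma \ref{ramify}, $L=E(\sqrt{t_\gamma-2})$ and $\sqrt{t_\gamma-2}\in\C(x_\gamma)$. Thus $m$ is even and $x_\gamma$ has degree $m/2$ over $N_\delta$, which gives the lower bound.

Since $t_\gamma-2=\pm T_m(x_\gamma)-2$ is a square in $\C(x_\gamma)$, while $T_m(x)-2$ has a simple zero at $x=2$, the sign is negative. Hence $t_\gamma-2=-T_{m/2}(x_\gamma)^2$. By symmetry the same holds for $\delta$. Finally, $L$ lies in $N_\gamma$, so it is unramified at $v_{\delta,-2}$. Lemma \ref{ramify}, applied to $\delta$, gives $L=E(\sqrt{t_\delta-2})$. The two square roots generate the same quadratic extension, so their ratio lies in $E$. This is (\ref{exception}).
\end{proof}

\section{Pants Decompositions}\label{pants}

We now return to the skein algebra and prove the classification. The first lemma shows that a relation like (\ref{exception}) cannot hold between the skeins themselves.

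\begin{lemma}\label{genustwo}
Let $F$ be closed of genus two, let $m$ be even, and let $\gamma\neq\delta$ be separating curves. If $z$ is the product of an element of $\tZ$ and finitely many skeins $T_m(\eta)$, where the $\eta$ are curves, then $T_{m/2}(\gamma)\neq z*T_{m/2}(\delta)$.
\end{lemma}

\begin{proof}
Choose nonseparating curves $a$ and $b$ on the two sides of $\gamma$. Their complement is a four-holed sphere. It contains curves $\beta_l$, $l\in\Z$, that meet $\gamma$ twice and differ by successive half twists along $\gamma$. Resolving two crossings, as in \cite{BP}, gives
\begin{equation}
\gamma*\beta_l=\zeta^2\beta_{l+1}+\zeta^{-2}\beta_{l-1}+2ab.
\end{equation}
Let $x_0=\zeta^2+\zeta^{-2}$ and $f_j(x)=(T_j(x)-T_j(x_0))/(x-x_0)$. These polynomials satisfy $f_{j+1}=xf_j-f_{j-1}+T_j(x_0)$, so by induction
\begin{equation}
T_j(\gamma)*\beta_0=\zeta^{2j}\beta_j+\zeta^{-2j}\beta_{-j}+2ab\,f_j(\gamma).
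\end{equation}
(Formulas of this kind appear in \cite{BMPSW}.) The product in the other order is obtained by replacing $\zeta$ with $\zeta^{-1}$. Put $U=T_{m/2}(\gamma)$, $V=T_{m/2}(\delta)$ and $f=f_{m/2}$. Since $m$ is even, $\zeta^{m}+\zeta^{-m}=0$. Therefore
\begin{equation}\label{anti}
U*\beta_0+\beta_0*U=4ab\,f(\gamma).
\end{equation}

The polynomial $f$ is real and monic of degree $m/2-1$. So $f^2=c_0+\sum_{0<l<m}c_lT_l$, where $c_0$ is the mean of $f(2\cos\phi)^2$ and is positive. Expand $a^2b^2f(\gamma)^2$ in the threaded basis, using $x^2=T_2(x)+2$. The classes $[a]$, $[b]$ and $[a]+[b]$ are nonzero in $H$, so only the constant term is central, even if $m=2$. By Theorem \ref{dimtrace},
\begin{equation}
\Tr(a^2b^2f(\gamma)^2)=4c_0.
\end{equation}

Suppose that $U=zV$. By Theorem \ref{center}, $z^2\in\tZ$, and $z$ commutes with $\delta$ and commutes up to sign with $\beta_0$. So (\ref{anti}) becomes $4ab\,f(\gamma)=zy$, where $y=V\beta_0\pm\beta_0V\in K$. Squaring and applying $\Tr$ gives $64c_0=\pm z^2\Tr(y^2)$. Hence $z^{-2}\in Z$. Since $V^2=z^{-2}U^2$, the element $T_m(\gamma)+2$ divides $T_m(\delta)+2$ in $Z=\tau(K^0_\epsilon)$. Applying $\theta\tau^{-1}$ contradicts Corollary \ref{separate}.
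\end{proof}

\begin{theorem}[Rank formula]\label{rank}
Let $P$ and $Q$ be any curve systems on $F$, generating the $Z$-subalgebras $\cP$ and $\cQ$. The span of the products $x*y$, with $x\in\tP$ and $y\in\tQ$, has dimension $|\Lambda_{P\cup Q}|\,m^{|P\cup Q|}$ over $\tZ$.
\end{theorem}

\begin{proof}
Put $S=P\cup Q$ and $d=|\Lambda_S|\,m^{|S|}$.

We first show that the dimension is at most $d$. The monomials $1,x,\dots,x^{m-1}$ span $\C[x]$ over $\C[T_m(x)]$. By (\ref{sign}), the space is therefore spanned by the skeins
\begin{equation}
\omega*\prod_{\gamma\in P}\gamma^{j_\gamma}*\prod_{\gamma\in Q-P}\gamma^{j_\gamma},\qquad 0\leq j_\gamma<m,
\end{equation}
where $\omega$ is the image under $\tau$ of a product of curves from $S$. Such a product has a class in $\Lambda_S$. If $\omega$ and $\omega'$ come from products of the same class, then $\omega^2$ and $\omega\omega'$ are nonzero elements of $Z$, so $\omega'\in\tZ\omega$. One $\omega$ for each class suffices, and the bound follows.

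For the opposite inequality, let $J$ be the kernel of the product map $\tP\otimes_{\tZ}\tQ\to\tK$. If $\sum x_i*y_i=0$, then for $x\in\tP$ and $y\in\tQ$ we have
\begin{equation}
\sum(xx_i)*(yy_i)=x*\Big(\sum x_i*y_i\Big)*y=0.
\end{equation}
So $J$ is an ideal. The quotient $\mathcal A=(\tP\otimes_{\tZ}\tQ)/J$ has the dimension that we want to compute. It is a nonzero quotient of a tensor product of finite separable extensions, so it is a product of fields. Let $L$ be one of them.

Let $k$ be the field of fractions of $\tau(K^0_\epsilon)$, regarded as a subfield of $\C(X)$ by means of $\theta\tau^{-1}$. We have $\tZ=k(\partial_1,\dots,\partial_p)$ and $T_m(\partial_i)\in k$, so $[\tZ:k]\leq m^p$. Embed $L$ in $\Omega$ over $k$. For $\gamma$ in $S'=S\cup\{\partial_1,\dots,\partial_p\}$, let $x_\gamma\in L$ be the image of $\gamma\otimes1$ or of $1\otimes\gamma$. These agree when both are defined. Since $T_m(\gamma)^2=\tau(\gamma^2)$ is identified with $t_\gamma^2$, the element $x_\gamma$ is a root for $\gamma$.

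In particular $L$ contains $E=k(t_\gamma:\gamma\in S')$. The group $H^*$ fixes $k$, and products of the $t_\gamma$ realize $|\Lambda_S|$ different characters of $H^*$. So $[E:k]\geq|\Lambda_S|$. Outside the exceptional situation, Proposition \ref{degree} gives
\begin{equation}\label{lower}
[L:\tZ]=\frac{[L:E]\,[E:k]}{[\tZ:k]}\geq\frac{m^{|S|+p}\,|\Lambda_S|}{m^p}=d.
\end{equation}
The hypothesis of that proposition holds because a curve system on a closed surface of genus two has at most one separating curve. In the exceptional situation we still get $[L:\tZ]\geq d/2$.

Suppose then that $\dim\mathcal A<d$. It follows that $\mathcal A=L$ is a single field, that $k=\tZ$, and that (\ref{exception}) holds for separating curves $\gamma\in P$ and $\delta\in Q$. The ratio in (\ref{exception}) has its square in $k$. The field $E$ is generated over $k$ by the elements $T_m(x_\eta)$, $\eta\in S$, whose squares also lie in $k$. By Kummer theory the ratio is an element of $k$ times a product of some of them. Thus there are $z_0\in k$, $S_1\subset P$ and $S_2\subset Q$ with
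\begin{equation}
\prod_{\eta\in S_1}T_m(x_\eta)\cdot T_{m/2}(x_\gamma)=z_0\prod_{\eta\in S_2}T_m(x_\eta)\cdot T_{m/2}(x_\delta).
\end{equation}
The left side comes from $\tP\otimes1$ and the right side from $1\otimes\tQ$. Since $L=\mathcal A$, their difference lies in $J$. So the same equation holds in $\tK$, with each root replaced by its curve. As $T_m(\eta)^{-1}\in\tZ\,T_m(\eta)$, this contradicts Lemma \ref{genustwo}.
\end{proof}

\begin{theorem}[Classification of splittings]\label{main}
Two pants decompositions $P$ and $Q$ split $K_\zeta(F)$ if and only if both of the following hold:
\begin{enumerate}
\item either $m=1$, or $P$ and $Q$ have no curve in common;
\item the curves of $P\cup Q$ span $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
The kernel and cokernel of $\cP\otimes_Z\cQ\to K$ are finitely generated $Z$-modules. So $P$ and $Q$ split $K$ if and only if $\tP\otimes_{\tZ}\tQ\to\tK$ is an isomorphism. By Theorem \ref{rank}, with one system empty, $\tP$ and $\tQ$ have dimension $|H|^{1/2}m^r$. Hence the source and the target both have dimension $|H|\,m^{2r}$. The image has dimension $|\Lambda_{P\cup Q}|\,m^{|P\cup Q|}$, and this equals $|H|\,m^{2r}$ exactly when (1) and (2) hold.
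\end{proof}

When $H=0$ we can name a basis and a skein $c$, using the trace pairing as in \cite{FK}.

\begin{cor}\label{gram}
Suppose that $4$ does not divide the order of $\zeta$, and that the pants decompositions $P$ and $Q$ have no common curve. Let
\begin{equation}
\mathcal B=\Big\{\prod_{\gamma\in P}\gamma^{j_\gamma}*\prod_{\delta\in Q}\delta^{j_\delta}\ \Big|\ 0\leq j_\gamma,j_\delta<m\Big\},
\end{equation}
and let $c=\det(\Tr(b*b'))_{b,b'\in\mathcal B}$. Then $c\neq0$, the set $\mathcal B$ is a basis of $K_c$ over $Z_c$, and (\ref{split}) is an isomorphism.
\end{cor}

\begin{proof}
Each $T_m(\gamma)$ is central, so $\cP$ and $\cQ$ are spanned over $Z$ by the monomials with exponents less than $m$. By Theorem \ref{main}, $\mathcal B$ is a basis of $\tK$. The trace pairing is nondegenerate because $\tK$ is a division algebra and $\Tr(1)=1$. So $c\neq0$. Since $\Tr(K)\subset Z$, Cramer's rule shows that the coordinates of every element of $K$ lie in $c^{-1}Z$.
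\end{proof}

\begin{cor}\label{entries}
Suppose that $P$ and $Q$ satisfy the conditions of Theorem \ref{main}. There is a nonzero $c\in Z$ with the following property. In each irreducible representation of $K$ in which $c$ is nonzero, each of $P$ and $Q$ has a simultaneous eigenbasis, unique up to order and scaling, and no entry of the matrix relating the two bases is zero.
\end{cor}

\begin{proof}
Let $n=|H|^{1/2}m^r$. Start with $c$ as in (\ref{split}) and replace it by a multiple, so that $\cP_c$ and $\cQ_c$ are free of rank $n$ with invertible discriminant. By the unicity theorem \cite[Theorem 2]{FKL1}, we can also arrange that the irreducible representations in which $c\neq0$ have dimension $n$.

In such a representation the images of $\cP$ and $\cQ$ are quotients of the algebra $\C^n$, and their products span $M_n(\C)$. So both images are isomorphic to $\C^n$, and they are spanned by complete sets of rank one projections $e_i$ and $e'_j$. The $n^2$ products $e_ie'_j$ span $M_n(\C)$, so none of them is zero.
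\end{proof}

\section{Slices}\label{slices}

Our last goal is to prove the same results for
\begin{equation}
K^w=K/(\partial_1-w_1,\dots,\partial_p-w_p),\qquad w\in\C^p,
\end{equation}
where $p\geq1$. The functions $t_\gamma\pm2$ need not remain prime on $X_u$, so we need a substitute for Proposition \ref{degree}.

\begin{theorem}[{\cite[Theorems 1 and 3]{FKL3}}]\label{slicefacts}
The algebra $K^w$ has no zero divisors. Threading induces an embedding of $K_\epsilon(F)/(\partial_i-T_m(w_i))$ into $K^w$, and the center $Z^w$ of $K^w$ is the image of $K_\epsilon^0$. As a $Z^w$-module, $K^w$ is finitely generated of rank $|H|\,m^{2r}$.
\end{theorem}

Write $\theta(\partial_i)=s_it_{\partial_i}$ with $s_i=\pm1$, and put $u_i=s_iT_m(w_i)$. When $\epsilon=-1$ this says $u_i=-T_m(w_i)$. The peripheral curves have degree zero in $H$, so $\theta\tau^{-1}$ identifies $Z^w$ with $\C[X_u]^{H^*}$.

\begin{definition}\label{cayley}
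We call $w$ a {\bf Cayley value} in the following cases:
\begin{itemize}
\item $F$ is the once-punctured torus and $u=2$;
\item $F$ is the four-punctured sphere, and either $u=0$, or every $u_i$ is $\pm2$ and $u_1u_2u_3u_4=-16$.
\end{itemize}
\end{definition}

In these cases $X_u$ is the Cayley cubic, which is also exceptional for the dynamics of the mapping class group \cite{CL}.

\begin{prop}\label{squares}
Suppose that $w$ is not a Cayley value. If $\gamma\neq\delta$ are nonperipheral curves, then $(t_\gamma^2-4)(t_\delta^2-4)$ is not a square in $\C(X_u)$.
\end{prop}

\begin{proof}
For disjoint curves this follows from parts (1) and (3) of Lemma \ref{glue}. So let $n=i(\gamma,\delta)>0$, and suppose that the product is a square.

For general $\rho\in X_u$, restrict to the family of Lemma \ref{twist} and put $y=t_\delta(\rho_z)$. Then $y^2-4$ is a square in $\C(z)$, so $y=\nu+\nu^{-1}$ with $\nu\in\C(z)$. Both $\nu$ and $\nu^{-1}$ are integral over $\C[z^{\pm1}]$, so $\nu$ is a monomial. Hence $a_na_{-n}$ is $0$ or $1$. Since $X_u$ is irreducible, (\ref{extreme}) shows that in $\C[X_u]$
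\begin{equation}\label{alternative}
\prod_j\Delta_j=0\qquad\text{or}\qquad\prod_j\Delta_j=(t_\gamma^2-4)^n.
\end{equation}

On the once-punctured torus every arc $\delta_j$ joins the two sides of $\gamma$, and $\Delta_j=t_\gamma^2-u-2$. So (\ref{alternative}) forces $u=2$, which is excluded. Assume from now on that $F$ is another surface.

Call $\delta_j$ {\bf inner} if one of its associated curves $\eta,\alpha,\beta$ is neither peripheral nor equal to $\gamma$. An arc that joins the two sides of $\gamma$ is inner. So is an arc for which one of $\alpha,\beta$ equals $\gamma$, since the other then bounds a one-holed torus containing $\gamma$. For every arc that is not inner, $\alpha$ and $\beta$ are therefore peripheral, and $\Delta_j$ is a monic quadratic polynomial in $t_\gamma$.

For an inner arc and a fixed value $t_\gamma\neq\pm2$, the function $\Delta_j$ is a nonconstant polynomial in the trace of another nonperipheral curve. (Use (\ref{factor}) if $\alpha=\beta$.) By Lemma \ref{glue}(1), $\Delta_j$ is then not identically zero on $X_u$, but it vanishes at a point where $t_\gamma\neq\pm2$.

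Thus the second equation in (\ref{alternative}) holds, and no arc is inner. Consecutive arcs then lie on opposite sides of $\gamma$, and both sides are twice-punctured disks. So $F$ is the four-punctured sphere, with $n/2$ arcs on each side. After renumbering the punctures,
\begin{equation}
\Delta(u_1,u_2,t)\,\Delta(u_3,u_4,t)=(t^2-4)^2.
\end{equation}
Now $\Delta(u_1,u_2,t)=t^2-u_1u_2t+u_1^2+u_2^2-4$. It equals $t^2-4$ only if $u_1=u_2=0$. It equals $(t\mp2)^2$ only if $u_1^2=u_2^2=4$ and $u_1u_2=\pm4$. So $w$ is a Cayley value, a contradiction.
\end{proof}

\begin{lemma}\label{kummer}
Let $m$ be odd and let $E\supset\C$ be a field. Suppose that $t_1,\dots,t_s\in E-\C$, that each $\C(t_j)$ is algebraically closed in $E$, and that the elements $t_j^2-4$ are distinct modulo squares. If $T_m(x_j)=\pm t_j$ for each $j$, then $[E(x_1,\dots,x_s):E]=m^s$.
\end{lemma}

\begin{proof}
Absorb the signs into the $t_j$. Write $x_j=\nu_j+\nu_j^{-1}$ and $\lambda_j=\nu_j^m$, so that $t_j=\lambda_j+\lambda_j^{-1}$. The field $L=E(\lambda_1,\dots,\lambda_s)$ is generated by the square roots of the $t_j^2-4$. Its Galois group $\Gamma$ is an elementary abelian $2$-group. It acts by $\sigma(\lambda_j)=\lambda_j^{\chi_j(\sigma)}$, and the characters $\chi_j:\Gamma\to\{\pm1\}$ are distinct.

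Let $\ell$ be a prime dividing $m$. The vectors $(e_j)\in\Z_\ell^s$ for which $\prod_j\lambda_j^{e_j}$ is an $\ell$-th power in $L$ form a $\Gamma$-invariant subspace. Since $\ell$ is odd and the $\chi_j$ are distinct, this subspace is a sum of coordinate lines. If it is nonzero, then $\lambda_j=\nu^\ell$ for some $j$ and some $\nu\in L$. The extension $\C(\nu)/\C(t_j)$ is Galois with nonabelian dihedral group of order $2\ell$. So is $E(\nu)/E$, because $\C(t_j)$ is algebraically closed in $E$. This is impossible inside the abelian extension $L/E$.

As $L$ contains all roots of unity, it follows that the $\lambda_j$ generate a subgroup of order $m^s$ in $L^*/(L^*)^m$. By Kummer theory $[L(\nu_1,\dots,\nu_s):L]=m^s$. This degree is odd, and each $\nu_j$ has degree at most two over $L(x_1,\dots,x_s)$. So $L(x_1,\dots,x_s)$ contains the $\nu_j$ and has degree $m^s$ over $L$. The degree over $E$ is at least this large, and it is at most $m^s$.
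\end{proof}

\begin{theorem}\label{sliced}
If $m$ is odd, then Theorems \ref{rank} and \ref{main} hold for $K^w$ over its center, for every $w$ that is not a Cayley value.
\end{theorem}

\begin{proof}
Let $k\subset\C(X_u)$ be the field of fractions of $Z^w$, and let $S=P\cup Q$. The upper bound in the proof of Theorem \ref{rank}, and the construction of $\mathcal A$, apply without change. Embed a field factor $L$ of $\mathcal A$, over $k$, in an algebraic closure of $\C(X_u)$. As before, $L$ contains a root $x_\gamma$ for each $\gamma\in S$, and $E=k(t_\gamma:\gamma\in S)$ has degree at least $|\Lambda_S|$ over $k$.

By Lemma \ref{glue} and Proposition \ref{squares}, the functions $t_\gamma\in\C(X_u)$, $\gamma\in S$, satisfy the hypotheses of Lemma \ref{kummer}. So the $x_\gamma$ generate an extension of degree $m^{|S|}$ of $\C(X_u)$, and hence also of its subfield $E$. Thus $[L:k]\geq|\Lambda_S|\,m^{|S|}$, which proves the rank formula. The classification follows by the dimension count of Theorem \ref{main}, using Theorem \ref{slicefacts}.
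\end{proof}

The hypothesis on $w$ cannot be removed. Let $F$ be the once-punctured torus, let $\zeta=e^{\pi{\bf i}/N}$ with $N\geq3$ odd, and take the Cayley value $w=-\zeta^2-\zeta^{-2}$. Then $K^w$ is the skein algebra of the closed torus \cite{BP}. By the product-to-sum formula \cite{FG}, the curves $(1,0)$ and $(1,N)$ commute in this noncommutative algebra, so they do not split it. By Theorem \ref{main}, the same two curves do split $K_\zeta(F)$.

\end{document}
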